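\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{ass}[theorem]{Standing Assumption}
\newtheorem*{convention}{Convention}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A sharp PHI for balanced RWRE]{A sharp parabolic Harnack principle for balanced random environments}
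\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Parabolic Harnack inequality, random walk in random environment, degenerate difference equations, percolation}
\subjclass[2020]{60K37, 35B27, 35K65, 60J10}

\begin{abstract}
Berger and Criens proved a parabolic Harnack inequality (PHI) for non-elliptic balanced i.i.d.\ environments on $\Z^d$, for solutions with $\max u\le e^{R^{2-\xi}}\min u$ on a cylinder of radius $R$. We prove a PHI with the Brownian constant for all non-negative solutions, after subtracting the explicit part of the solution that is carried by the holes of the environment. It holds with probability $1-e^{-cR^{2/3}}$. We deduce that the usual PHI holds up to growth $\exp(cR^2/\log^2R)$, and that in elliptic environments it needs no growth condition if the logarithm of the ellipticity constant has a moment of order $d/(8d-4)$. Examples show that each of these three orders is optimal.
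\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The parabolic Harnack inequality (PHI) bounds the values of a non-negative solution of a heat equation in one space-time region by its values in another. For uniformly elliptic equations in non-divergence form it is due to Krylov and Safonov \cite{KS}; lattice versions appear in \cite{KT,DG}. Without uniform ellipticity, it is known on large scales for reversible models such as percolation clusters \cite{BH} and random conductances \cite{ADS,BKM}. For recent results on degenerate time-independent equations in non-divergence form on $\mathbb R^d$, under power moment conditions on the ellipticity, see \cite{Bow,HM}.

We study random walks in balanced i.i.d.\ environments, in which transition probabilities may vanish. Berger and Deuschel \cite{BD} proved the invariance principle for this model, and Berger, Cohen, Deuschel and Guo \cite{BCDG} proved an elliptic Harnack inequality. Berger and Criens \cite{BC} found that the PHI can fail. They proved it, with probability $1-e^{-R^\delta}$ for some $\delta>0$, for solutions on a cylinder of radius $R$ that satisfy
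\begin{equation}\label{eq:old}
\max u\le \mathfrak w^{R^{2-\xi}}\min u ,
\end{equation}
where $\xi>0$ and $\mathfrak w>1$ are fixed. They also gave a counterexample of growth $e^{CR^2}$. As far as we know, this is the best previous result.

\subsection{Purpose of the current article}
We identify the only obstruction to the PHI. Let $u^\circ$ be the part of $u$ that comes from trajectories which never reach the sink of the environment, defined using only transitions of probability at least a small $\kappa>0$. Our main result, Theorem~\ref{thm:main}, is the inequality
\[
\max_{\text{later}}\,(u-u^\circ)\le (H+\eps)\min_{\text{earlier}}u ,
\]
where $H$ is the Harnack constant of the limiting Brownian motion. It requires no growth condition and no additional assumption on the environment. On the sink, where $u^\circ=0$, it is the usual PHI.

Berger and Criens suggested that an unrestricted PHI might hold in elliptic environments under a moment assumption. Theorem~\ref{thm:ell} confirms this and shows that a logarithmic moment of order $d/(8d-4)$ suffices. This order cannot be lowered.

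\subsection{The growth condition}
Theorem~\ref{thm:growth} replaces \eqref{eq:old} by $\max u\le e^g\min u$, for any $1\le g\le cR^2/\log^2R$, with failure probability $\exp(-cR/\sqrt g)$. The range and the probability are both optimal up to the value of $c$.

The orders come from one-dimensional traps. A segment of length $\ell$ which cannot be entered occurs with probability $e^{-C\ell}$, and a walk started in it stays there for time $R^2$ with probability $e^{-CR^2/\ell^2}$. The longest such segment in the ball of radius $R$ has length of order $\log R$. A segment may also belong to the sink but be entered only with probability $e^{-c\ell}$. This matters once $\ell$ exceeds $R^2/\ell^2$, which explains the exponent $2/3$.

\subsection{Proof strategy}
As in \cite{BCDG,BC}, we combine homogenization, an oscillation inequality and percolation estimates with an iteration in the manner of Fabes and Stroock \cite{FS}. We need all three ingredients with exponential probability bounds, where those papers have stretched exponential ones. From \cite{BCDG} we use only two qualitative statements, recorded in Theorem~\ref{thm:input}.

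For homogenization, we show that no balanced walk can spend much time in a sparse random set. The maximal occupation time is subadditive in the set, so an inequality of Talagrand \cite{Ta} applies. This replaces the Aleksandrov--Bakelman--Pucci estimate. The oscillation inequality is propagated from scale to scale by a short renormalization. The percolation estimates use a block argument of the type in \cite{AP}. Finally, we remove the growth condition by showing that long excursions into a hole contribute much less than short ones with the same endpoints. This is a bound on the lifetime of a conditioned walk, in the spirit of \cite{CM}.

\subsection{Possible future research directions}
The order $R^2/\log^2R$ is optimal over the class of all laws, and it is attained by the standard example. For $d\ge3$, laws that admit no one-dimensional traps may allow faster growth. Corollary~\ref{cor:exact} reduces this question to a survival probability, whose order we do not determine for every law. The local limit theorem proposed in \cite{BC} is not addressed here.

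\section{Framework and Main Results}

\subsection{The Framework}
Let $d\ge2$. An \emph{environment} $\omega$ assigns to each $x\in\Z^d$ a probability vector $\omega(x,\cdot)$ on $\{\pm e_1,\dots,\pm e_d\}$. Under $P$ these vectors are i.i.d. We write $P^x_\omega$ for the law of the Markov chain $X$ that starts at $x$ and jumps from $y$ to $y+e$ with probability $\omega(y,e)$.

\begin{ass}
For each $i$, we have $\omega(0,e_i)=\omega(0,-e_i)$ a.s.\ (the environment is \emph{balanced}), and $P(\omega(0,e_i)>0)>0$.
\end{ass}

\begin{example}\label{ex:dir}
Each site $x$ picks a direction $i$ uniformly at random and sets $\omega(x,\pm e_i)=\frac12$.
\end{example}

By \cite{BD}, the walk satisfies a quenched invariance principle. The limiting covariance matrix $\Sigma$ is deterministic, diagonal and non-degenerate, and $\tr\Sigma=1$.

Let $\B_r(z)$ be the open Euclidean ball, $B_r(z)=\B_r(z)\cap\Z^d$, and
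\[
K_r(z,t)=B_r(z)\times\big(\Z\cap[t,t+r^2)\big).
\]
We omit the center when it is the origin, and $\tau_r$ is the exit time from $B_r$. Put
\[
K_R^-=B_R\times\big(\Z\cap(0,R^2)\big),\qquad K_R^+=B_R\times\big(\Z\cap(2R^2,3R^2)\big),\qquad T=\lceil4R^2\rceil .
\]
A function $u$ is \emph{caloric on $K$} if
\[
u(x,t)=\sum_e\omega(x,e)\,u(x+e,t+1),\qquad (x,t)\in K .
\]
We write $\overline K$ for the set of points that occur in these equations. For $\hat x=(x,t)$, let $\hat X_n=(X_n,t+n)$ under $P_\omega^{\hat x}=P^x_\omega$. Then $u(\hat X_n)$ is a martingale until $\hat X$ leaves $K$. For $p\in\{o,e\}$, let $\Theta^p$ be the set of $(x,t)$ with $\|x\|_1+t$ odd, respectively even, and let $\Theta^p(K)=\Theta^p\cap K$. The process $\hat X$ preserves these classes.

A \emph{path} is a nearest-neighbor sequence all of whose steps have positive probability. It is a \emph{$\kappa$-path} if all steps have probability at least $\kappa$. Let
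\[
\cC_\kappa=\{z:\text{for every $x\in\Z^d$ there is a $\kappa$-path from $x$ to $z$}\},
\]
and define $\cC$ in the same way with paths. No path leaves $\cC$, and $\cC$ is the unique \emph{sink} of \cite{BCDG}. Once $\cC_\kappa\ne\emptyset$ for some $\kappa$, the sets $\cC_\kappa$ increase to $\cC$ as $\kappa\downarrow0$. We say that $P$ \emph{has a gap} if the non-zero transition probabilities are bounded below. In this case $\cC_\kappa=\cC$ for small $\kappa$.

\begin{convention}
The constants $c,C>0$ may change from line to line. They depend on $d$, $P$ and fixed parameters such as $\eps$ and $\kappa$, but not on the scales $R,r,\ell$, on $g$, or on $u$.
\end{convention}

In every balanced environment, $\|X_n\|_2^2-n$ is a martingale and the sum of the coordinates of $X_n$ is a simple random walk on $\Z$. Hence, if $\tau$ is the exit time from a ball of radius $r\ge1$ and $Q$ is a cube of side $s$,
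\begin{gather}
E^x_\omega[\tau]\le(r+1)^2,\qquad P^x_\omega(\tau>n)\le Ce^{-cn/r^2},\label{eq:exit}\\
P^x_\omega(X_n=y)\le C(n+1)^{-1/2},\qquad E^x_\omega\big[\#\{k<\tau:X_k\in Q\}\big]\le Csr.\label{eq:srw}
\end{gather}

The following results are our only input about the model beyond the existence of $\Sigma$. Part (i) is contained in \cite[Theorem 1.4]{BCDG}. Part (ii) follows from \cite[Propositions 3.1 and 3.2]{BCDG} by a union bound, as in the proof of \cite[Proposition 5.1]{BC}.

\begin{theorem}[\cite{BCDG}]\label{thm:input}
\textup{(i)} Let $F$ be a polynomial with $\tr(\Sigma\nabla^2F)=0$. Let $O_r$ be the set of sites of $B_r$ whose neighbors all lie in $B_r$, and let $\tau$ be its exit time. Then $\max_{x\in O_r}|E^x_\omega[F(X_\tau/r)]-F(x/r)|\to0$ in probability as $r\to\infty$.

\textup{(ii)} For each $A\ge1$ there is $C_A$ such that the following holds with probability tending to one as $n\to\infty$. Every path that starts in $B_{An}$ and ends at $\ell^\infty$-distance at least $n$ from its start ends in $\cC$. From any site of $\cC\cap B_{An}$ to any other there is a path with at most $C_An$ steps.
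\end{theorem}

\subsection{Main Results}
For $a\in(\sqrt3,2]$, let $H_a$ be the smallest constant such that
\[
\sup_{\B_1\times(2,3)}U\le H_a\inf_{\B_1\times(0,1)}U
\]
for all non-negative solutions of $\partial_tU+\frac12\tr(\Sigma\nabla^2U)=0$ in $\B_a\times(0,a^2)$. It is finite by \cite{Mo}. Put $H=H_2$. Given $\kappa$ and a function $u$ that is caloric on $K_{2R}$, define
\[
u^\circ(x,t)=E^x_\omega\big[u(X_{T-t},T);\ X_n\in B_{2R}\setminus\cC_\kappa\text{ for }0\le n\le T-t\big].
\]
If $u\ge0$, then $0\le u^\circ\le u$. Moreover, $u^\circ(x,t)=0$ for $x\in\cC_\kappa$.

\begin{theorem}\label{thm:main}
There is $\kappa_0>0$ such that for all $\kappa\in(0,\kappa_0]$ and $\eps>0$ there are $c,R_0>0$ with the following property. If $R\ge R_0$, then with probability at least $1-\exp(-cR^{2/3})$ every non-negative caloric function $u$ on $K_{2R}$ satisfies
\begin{equation}\label{eq:main}
\max_{\Theta^p(K_R^+)}(u-u^\circ)\le(H+\eps)\min_{\Theta^p(K_R^-)}u,\qquad p\in\{o,e\}.
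\end{equation}
\end{theorem}

The next theorem does not refer to the sink.

\begin{theorem}\label{thm:growth}
For every $\eps>0$ there are $c,R_0>0$ with the following property. If $R\ge R_0$ and $1\le g\le cR^2/\log^2R$, then with probability at least $1-\exp(-cR/\sqrt g)$ every non-negative caloric function $u$ on $K_{2R}$ satisfies
\[
\max_{\Theta^p(K_R^+)}u\le(H+\eps)\min_{\Theta^p(K_R^-)}u+\eps e^{-g}\max_{\Theta^p(\overline K_{2R})}u,\qquad p\in\{o,e\}.
\]
In particular, the PHI holds with constant $H+2\eps$ whenever $\max u\le e^g\min u$ on $\Theta^p(\overline K_{2R})$.
\end{theorem}

The choice $g=R^{2-\xi}\log\mathfrak w$ gives the main theorem of \cite{BC}, with the explicit failure probability $\exp(-cR^{\xi/2})$. For $g=c'R^2/\log^2R$ with $c'$ small, the Borel--Cantelli lemma shows that the conclusion holds a.s.\ for all large $R\in\mathbb N$.

When $P$ has a gap, Theorem~\ref{thm:main} locates the critical growth rate of the given environment up to a constant factor. Fix $p$ and set
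\[
q_R=\max_{(x,t)\in\Theta^p(K_R^+)}P^x_\omega(X_{T-t}\notin\cC).
\]
Let $H_R(g)$ be the supremum of $\max_{\Theta^p(K_R^+)}u\big/\min_{\Theta^p(K_R^-)}u$ over the caloric functions on $K_{2R}$ with $1\le u\le e^g$.

\begin{corollary}\label{cor:exact}
Suppose that $P$ has a gap, and let $\eps>0$. For large $R$, with probability at least $1-\exp(-cR^{2/3})$,
\[
1+(e^g-1)q_R\le H_R(g)\le H+\eps+e^gq_R\qquad\text{for all }g\ge0 .
\]
\end{corollary}

For elliptic environments we obtain the PHI in its classical form. Put $Y(x)=\max_e\log(1/\omega(x,e))$.

\begin{theorem}\label{thm:ell}
Suppose that $E[Y(0)^{d/(8d-4)}]<\infty$, and let $\eps>0$. Almost surely, for all large $R\in\mathbb N$, every non-negative caloric function $u$ on $K_{2R}$ satisfies
\[
\max_{\Theta^p(K_R^+)}u\le(H+\eps)\min_{\Theta^p(K_R^-)}u,\qquad p\in\{o,e\}.
\]
\end{theorem}

The number $d/(8d-4)$ also appears in \cite{BKM}, as a critical exponent for polynomial tails of random conductances. In both cases it comes from traps on two adjacent sites. Here it concerns the logarithm of the transition probabilities.

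\begin{theorem}\label{thm:opt}
Fix $p\in\{o,e\}$, and write $m(u)=\min_{\Theta^p(K_R^-)}u$.
\begin{enumerate}
\item[\textup{(i)}] Suppose that $\omega(0,e_1)$ takes each of the values $0$ and $\frac12$ with positive probability. There is $C$ such that for $C\le g\le R^2$, with probability at least $\exp(-CR/\sqrt g)$, some caloric $u$ on $K_{2R}$ satisfies $1\le u\le e^g$ and $\max_{\Theta^p(K_R^+)}u\ge e^{g/2}m(u)$. For $g=CR^2/\log^2R$, such a function exists a.s.\ for all large $R\in\mathbb N$.
\item[\textup{(ii)}] In Example~\ref{ex:dir}, for large $R$ and with probability at least $\exp(-CR^{2/3})$, there are a caloric $u\ge0$ on $K_{2R}$ and $(x,t)\in\Theta^p(K_R^+)$ with $x\in\cC$ and $u(x,t)>e^{R^{2/3}}m(u)$.
\item[\textup{(iii)}] For each $0<\gamma<d/(8d-4)$ there is a law with $E[Y(0)^\gamma]<\infty$ such that a.s., for all large $R\in\mathbb N$, some caloric $u\ge0$ on $K_{2R}$ satisfies $\max_{\Theta^p(K_R^+)}u>e^{R^2}m(u)$.
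\end{enumerate}
\end{theorem}

\begin{remark}
In (iii) we have $\cC=\Z^d$, so for general laws $\cC_\kappa$ cannot be replaced by $\cC$ in Theorem~\ref{thm:main}.

For $d=2$ and laws with a gap, our results give a dichotomy. If $\omega(0,e_i)>0$ a.s.\ for some $i$, every site is the endpoint of arbitrarily long paths. Then $\cC=\Z^2$ by Proposition~\ref{prop:perc}, and the PHI needs no growth condition. Otherwise (i) applies, and the critical value of $g$ has order $R^2/\log^2R$.
\end{remark}

Two tools may be useful elsewhere. The first is the oscillation inequality of \cite{BC} with an exponential probability bound.

\begin{theorem}\label{thm:osc}
There is an integer $M\ge4$ such that for all $r\ge1$, with probability at least $1-Ce^{-cr}$,
\begin{equation}\label{eq:osc}
\osc_{\Theta^p(K_r(0,t))}u\le\frac14\osc_{\Theta^p(K_{Mr}(0,t))}u
\end{equation}
for all $t\in\Z$, both $p$, and all $u$ that are caloric on $K_{Mr}(0,t)$.
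\end{theorem}

The second is a homogenization estimate. Define
\[
f_i(x)=2\omega(x,e_i)-\Sigma_{ii},\qquad \chi^i_r(x)=E^x_\omega\Big[\sum_{k<\tau_r}f_i(X_k)\Big],\qquad \sA(r,\delta)=\Big\{\max_{i,x}|\chi_r^i(x)|\le\delta r^2\Big\}.
\]

\begin{theorem}\label{thm:hom}
For every $\delta>0$ there are $c,C$ such that $P(\sA(r,\delta))\ge1-Ce^{-cr}$ for all $r\ge1$.
\end{theorem}

We prove Theorem~\ref{thm:hom} in Section~\ref{sec:hom}, the percolation estimates in Section~\ref{sec:perc}, and Theorem~\ref{thm:osc} in Section~\ref{sec:osc}. Section~\ref{sec:phi} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:growth} and of Corollary~\ref{cor:exact}. Theorems~\ref{thm:ell} and~\ref{thm:opt} are proved in Sections~\ref{sec:ell} and~\ref{sec:opt}.

\section{Proof of the Quantitative Estimate: Theorem~\ref{thm:hom}}\label{sec:hom}

For $L\in\mathbb N$, a \emph{block} is a set $\Lambda_v=Lv+\{0,\dots,L-1\}^d$ with $v\in\Z^d$.

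\subsection{The Time Spent in a Sparse Set}
For $S\subset\Z^d$, let
\[
Z_r(S)=\sup_{\omega,\,x}E^x_\omega\big[\#\{k<\tau_r:X_k\in S\}\big],
\]
where the supremum runs over \emph{all} balanced environments and all starting points. The function $Z_r$ is monotone and subadditive.

\begin{lemma}\label{lem:sparse}
For every $\delta>0$ there is $\pi>0$ with the following property. Fix $L$, and let $S$ be a random union of blocks, which are included independently, each with probability at most $\pi$. Then $Z_r(S)\le\delta r^2$ with probability at least $1-Ce^{-cr}$, where $c,C$ depend on $\delta$ and $L$.
\end{lemma}

\begin{proof}
\emph{Step 1.} If $S'$ is a union of cubes of side $s$ at mutual distance at least $D$, and $1\le D\le r$, then
\begin{equation}\label{eq:sep}
Z_r(S')\le Cr^2s/D .
\end{equation}
To see this, wait until the walk is at some $x\in S'$, let it run until it leaves $B_D(x)$, and repeat. Each such period has mean length at least $D^2$. It meets only one cube, so by \eqref{eq:srw} it contributes at most $CsD$ to the mean time spent in $S'$. The periods that begin before $\tau_r$ end by time $\tau_{2r}$. By \eqref{eq:exit}, their mean number is at most $9r^2/D^2$.

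\emph{Step 2.} Let $r\ge L$. Take an integer $N\ge2$, and put $L_0=L$ and $L_{k+1}=N2^kL_k$. Consider nested tilings by cubes of side $L_k$. Mark the blocks of $S$, and mark a cube of level $k+1$ if it contains at least two marked cubes of level $k$. Let $\pi_k$ be the supremum of the marking probabilities at level $k$. Independence gives $\pi_{k+1}\le(N2^k)^{2d}\pi_k^2$, so $\tilde\pi_k=(N2^{k+1})^{2d}\pi_k$ satisfies $\tilde\pi_{k+1}\le\tilde\pi_k^2$. With $\pi=\frac12(2N)^{-2d}$ we get $\tilde\pi_k\le\frac12$ for all $k$.

Let $k^*$ be the largest $k$ with $L_k\le r$. At most $(4N2^{k^*})^d$ cubes of level $k^*$ meet $B_r$, so with probability at least $\frac12$ none of them is marked. In that case $S\cap B_r\subset\bigcup_{k<k^*}S_k$, where $S_k$ is the union of the marked cubes of level $k$ whose parent is unmarked. Each parent contains at most one cube of $S_k$. Hence $S_k$ splits into $2^d$ families of cubes at mutual distance at least $L_{k+1}$. By \eqref{eq:sep},
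\[
Z_r(S)\le C\sum_{k}\frac{r^2}{N2^k}\le\frac{\delta r^2}4
\]
if $N=N(\delta)$ is large.

\emph{Step 3.} We use Talagrand's inequality \cite[Theorem 3.1.1]{Ta}. For an event $A$ in a finite product of probability spaces, it states that outside a set of probability $2^{-k}\,\mathrm{Prob}(A)^{-2}$ a point $\xi$ admits $\xi',\xi''\in A$ with $\#\{j:\xi_j\notin\{\xi'_j,\xi''_j\}\}<k$.

Apply this to $A=\{Z_r\le\delta r^2/4\}$. With probability at least $1-4\cdot2^{-k}$, the set $S\cap B_r$ is covered by two members of $A$ and $k$ further blocks. Subadditivity and \eqref{eq:srw} then give $Z_r(S)\le\delta r^2/2+CkLr$. Take $k=\lfloor\delta r/(2CL)\rfloor$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hom}}
We first check that $P(\sA(r,\delta))\to1$ for every $\delta$. The polynomial $F(x)=x_i^2-\Sigma_{ii}\|x\|_2^2$ satisfies $\tr(\Sigma\nabla^2F)=0$ and $E^x_\omega[F(X_1)]-F(x)=f_i(x)$. Let $\tilde\chi$ be defined like $\chi^i_r$, with $O_{r+d}\supset B_r$ in place of $B_r$. Theorem~\ref{thm:input}(i) says that $r^{-2}\max|\tilde\chi|\to0$ in probability. The claim follows from $\chi^i_r(x)=\tilde\chi(x)-E^x_\omega[\tilde\chi(X_{\tau_r})]$.

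Now fix $\delta$ and put $\delta'=\delta/16$. Call $\Lambda_v$ \emph{bad} if the translate of $\sA(2dL,\delta')$ by $Lv$ fails, and let $S$ be the union of the bad blocks. Blocks whose indices agree modulo $4d$ are bad independently. Choose $L$ so large that Lemma~\ref{lem:sparse} applies to each of these $(4d)^d$ classes, with $\delta/(2(4d)^d)$ in place of $\delta$. Then $Z_r(S)\le\delta r^2/2$ with probability at least $1-Ce^{-cr}$.

Define stopping times $0=\sigma_0<\sigma_1<\cdots$ as follows. If $X_{\sigma_j}\in S$, let $\sigma_{j+1}=\sigma_j+1$. If $X_{\sigma_j}$ lies in a block $\Lambda_v$ that is not bad, let $\sigma_{j+1}$ be the next exit time from $B_{2dL}(Lv)$. A period of the second kind has conditional mean length at least $(2dL)^2/2$. So the conditional mean of the sum of $f_i$ over it is, in absolute value, at most $2\delta'$ times its conditional mean length.

Let $\sigma$ be the first $\sigma_j\ge\tau_r$. By \eqref{eq:exit}, $E^x_\omega[\sigma-\tau_r]\le CL^2$. Since $|f_i|\le1$, summing over the periods gives
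\[
|\chi^i_r(x)|\le2\delta'E^x_\omega[\sigma]+Z_r(S)+CL^2\le\delta r^2
\]
for large $r$. \qed

\subsection{Consequences for the Walk}

\begin{lemma}\label{lem:ip}
Let $r_j\to\infty$, $\delta_j\to0$, $\omega_j\in\sA(r_j,\delta_j)$ and $x_j/r_j\to x\in\B_1$. Run the walk in $\omega_j$ from $x_j$ until $\tau_{r_j}$, and continue it with independent steps equal to $\pm e_i$ with probability $\Sigma_{ii}/2$ each. Then $(X_{\lfloor r_j^2t\rfloor}/r_j)_{t\ge0}$ converges in law, locally uniformly, to Brownian motion with covariance $\Sigma$ started at $x$.
\end{lemma}

\begin{proof}
We drop the index $j$. The process is a martingale with bounded steps. Its predictable covariation is diagonal, with entries $n\Sigma_{ii}+A^i_n$, where $A_n^i=\sum_{k<n\wedge\tau_r}f_i(X_k)$. By the Markov property,
\[
E_\omega[(A^i_\infty)^2]=E_\omega\Big[\sum_{k<\tau_r}\big(2f_i\chi_r^i-f_i^2\big)(X_k)\Big]\le2\delta r^2(r+1)^2 .
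\]
The martingale $A_n^i+\chi^i_r(X_{n\wedge\tau_r})$ has terminal value $A^i_\infty$. So Doob's inequality gives $r^{-2}\sup_n|A^i_n|\to0$ in $L^2$. The martingale functional central limit theorem \cite[Theorem 7.1.4]{EK} completes the proof.
\end{proof}

\begin{corollary}\label{cor:low}
Let $0<b<b'$ and $0<t_0<t_1$. There is $c_1>0$ such that for each $\eta\in(0,b]$, with probability at least $1-Ce^{-cr}$,
\[
P^x_\omega\big(X_n\in B_{\eta r}(z),\ \tau_{b'r}>n\big)\ge c_1\eta^d\qquad\text{for all }x,z\in B_{br},\ n\in[t_0r^2,t_1r^2].
\]
The constants $c,C$ may depend on $\eta$, but $c_1$ does not.
\end{corollary}

\begin{proof}
The transition density of Brownian motion killed outside $\B_{(b+b')/2}$ is bounded below on $[t_0,t_1]\times\overline\B_b\times\overline\B_b$. So the corresponding Brownian probability is at least $2c_1\eta^d$. If the inequality failed for some $\omega_j\in\sA(b'r_j,1/j)$ with $r_j\to\infty$, then Lemma~\ref{lem:ip} and the portmanteau theorem would give a contradiction along a subsequence. Hence it holds on $\sA(b'r,\delta)$ for some $\delta>0$ and all large $r$. Now apply Theorem~\ref{thm:hom}.
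\end{proof}

\section{Percolation Estimates}\label{sec:perc}

Let $D(z)$ be the set of endpoints of paths that start at $z$ and contain no site of $\cC_\kappa$.

\begin{proposition}\label{prop:perc}
There are $\kappa_0\in(0,\frac1{2d}]$ and $C_*,c,C>0$ such that for $\kappa\le\kappa_0$, $z\in\Z^d$ and $\ell\ge1$, the following hold with probability at least $1-Ce^{-c\ell}$.
\begin{enumerate}
\item[\textup{(P1)}] $D(z)\subset B_\ell(z)$ and $|D(z)|\le\ell^2$.
\item[\textup{(P2)}] If $z\in\cC_\kappa$, $x\in B_\ell(z)$, and $n\ge C_*\ell$ has the parity of $\|x-z\|_1$, then a $\kappa$-path with exactly $n$ steps leads from $x$ to $z$ inside $B_{C_*\ell}(z)$.
\end{enumerate}
\end{proposition}

The \emph{greedy path} moves from each site $x$ to $x+e_{i(x)}$, where $i(x)$ is the smallest $i$ with $\omega(x,e_i)\ge\frac1{2d}$. It is a $\kappa$-path. It never returns to a site, so its directions are i.i.d.

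\subsection{Good Blocks}
Let $\Lambda_v^j$ be the union of the blocks $\Lambda_w$ with $\|w-v\|_\infty\le j$. Call a site \emph{deep} if it is the endpoint of a path that starts at $\ell^\infty$-distance at least $L$ from it. By passing to a final piece of the path, we see that this depends only on the environment within $\ell^\infty$-distance $L$. For an integer $J\ge3$, call $v$ \emph{good} if
\begin{enumerate}
\item[(a)] from every site of $\Lambda^2_v$ to every deep site of $\Lambda_v^2$ there is a path inside $\Lambda_v^J$, and
\item[(b)] no transition probability at a site of $\Lambda^J_v$ lies in $(0,\kappa)$.
\end{enumerate}
Otherwise call $v$ \emph{bad}. Indices that agree modulo $2J+1$ are good independently.

On the event in Theorem~\ref{thm:input}(ii), with $n=L$ and $A=4d$, all deep sites of $\Lambda_0^3$ lie in $\cC$. From any site of $\Lambda_0^2$, the greedy path reaches such a site. So (a) holds on this event, for a value of $J$ that does not depend on $L$. Choosing first $L$ large and then $\kappa_0$ small, we can make the probability $\pi$ of being bad as small as we wish, for all $\kappa\le\kappa_0$.

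Two indices are \emph{$*$-adjacent} if their $\ell^\infty$-distance is one. Each $\Lambda_v^1$ contains a deep site, again by the greedy path. Passing from one such site to the next gives the following fact.
\begin{equation}\label{eq:chain}
\begin{minipage}{0.85\textwidth}
If $v_0,\dots,v_n$ is a $*$-path of good indices, then from every site of $\Lambda_{v_0}$ to every deep site of $\Lambda_{v_n}$ there is a $\kappa$-path inside $\bigcup_i\Lambda^J_{v_i}$.
\end{minipage}
\end{equation}

Let $\Gamma\subset\Z^d$ be finite and $*$-connected, and let $U$ be a nearest-neighbor component of its complement. Write $\partial_U\Gamma$ for the set of points of $U$ that are $*$-adjacent to $\Gamma$. By a theorem of Kesten, in the form given by Tim\'ar \cite[Theorem 4]{Ti}, \emph{$\partial_U\Gamma$ is connected}. A $*$-path from $\Gamma$ to $U$ first enters $U$ at a point of $\partial_U\Gamma$.

Let $\Gamma^+$ be the union of $\Gamma$ and all $*$-clusters of bad indices that meet $\Gamma$ or are $*$-adjacent to it. It is $*$-connected, and its outer $*$-neighbors are good. If $|\Gamma|\le n$ and $|\Gamma^+|\ge2n$, then some $*$-connected set of $2n$ indices contains $\Gamma$ and at least $n$ bad indices. Counting such sets gives
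\begin{equation}\label{eq:peierls}
P(|\Gamma^+|\ge2n)\le C_d^{\,n}\,\pi^{n/(2J+1)^d}\le e^{-n},
\end{equation}
where $C_d$ depends only on $d$ and we have fixed $\pi$ small enough. In particular, all the sets $\Gamma^+$ are a.s.\ finite.

\subsection{Proof of Proposition~\ref{prop:perc}}
\emph{Step 1. If $v$ lies in an infinite $*$-cluster of good indices, then every deep site $y\in\Lambda_v$ belongs to $\cC_\kappa$.} Given $x$, let $\Gamma$ be a cube that contains $v$ and the index of the block of $x$. Let $U$ be the infinite component of the complement of $\Gamma^+$. The set $\partial_U\Gamma^+$ is good and connected. The cluster of $v$ meets it, and the greedy path from $x$ visits one of its blocks. By \eqref{eq:chain}, there is a $\kappa$-path from $x$ to $y$.

\emph{Step 2. Proof of \textup{(P1)}.} Let $z\in\Lambda_v$. Let $\Gamma$ consist of the indices within $\ell^\infty$-distance one of $\{v+je_1:0\le j\le n\}$. By \eqref{eq:peierls}, with probability at least $1-Ce^{-cn}$ we have $|\Gamma^+|\le Cn$, and for no $j>n$ does $v+je_1$ lie in a bad $*$-cluster with $j$ or more points. Assume this, and let $U$ be the infinite component of the complement of $\Gamma^+$.

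We claim that the good $*$-cluster $\mathcal K$ containing $\partial_U\Gamma^+$ is infinite. It contains points $v+je_1$ with $j>n$ and with $j<0$. If it were finite, its boundary in the infinite component of its complement would be bad and connected, and would also contain two such points. This contradicts our assumption.

A path from $z$ that reaches a block of $U$ does so first in a block of $\partial_U\Gamma^+$, at distance more than $L$ from $z$. This site is deep, so it lies in $\cC_\kappa$ by Step 1. Hence $D(z)$ is covered by the blocks with indices outside $U$. Each such index lies in $\Gamma^+$, or between two points of $\Gamma^+$ on a line parallel to $e_1$. These indices form a set of diameter at most $Cn$ and cardinality at most $Cn^2$. Taking $n=\lfloor c\ell\rfloor$ with $c$ small gives (P1).

\emph{Step 3. Proof of \textup{(P2)}.} For $x'\in B_{2\ell}(z)$, fix a $*$-connected set $\Gamma$ of at most $C\ell$ indices whose blocks contain $z$ and cover $\Lambda^1_w$, where $x'\in\Lambda_w$. By \eqref{eq:peierls} and a union bound, we may assume that $|\Gamma^+|\le C\ell$ for all $x'$.

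If $z\in\cC_\kappa$, there is a $\kappa$-path from $x'$ to $z$. Each of its excursions outside the blocks of $\Gamma^+$ stays in the blocks of a single component $U$. The excursion begins and ends in blocks of $\partial_U\Gamma^+$, and its last site is deep. By \eqref{eq:chain}, we can replace it by a $\kappa$-path inside $\bigcup_{v\in\partial_U\Gamma^+}\Lambda_v^J$. After erasing loops, we obtain a $\kappa$-path from $x'$ to $z$ with at most $C\ell$ steps.

With probability at least $1-Ce^{-c\ell}$, the greedy path from each $x\in B_\ell(z)$ takes two consecutive steps in the same direction among its first $\ell$ steps. Suppose they start at $x'$ and have direction $i$. Since $\omega$ is balanced, $(x',x'+e_i,x')$ is a $\kappa$-path. Go from $x$ to $x'$, repeat this loop as often as needed, and then go to $z$. \qed

\section{Proof of the Oscillation Inequality: Theorem~\ref{thm:osc}}\label{sec:osc}

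Given $M_0$ and $\theta\in(0,\frac12]$, call a pair $(z,r)$ \emph{mixing} if
\[
\osc_{\Theta^p(K_r(z,t))}u\le(1-\theta)\osc_{\Theta^p(K_{M_0r}(z,t))}u
\]
for all $t$ and $p$ and all $u$ that are caloric on $K_{M_0r}(z,t)$. This depends only on the environment in $B_{M_0r}(z)$. We work on the scales $r_k=N^kr_0$, and we choose the integers $M_0,N,r_0$ and then $\theta$ in this order.

\subsection{The Initial Scale}
Let $M_0\ge3C_*+2$, $\kappa=\kappa_0$ and $\theta=\kappa^{2r_0^2+1}$. We claim that
\begin{equation}\label{eq:seed}
P\big((0,r_0)\text{ is mixing}\big)\to1\qquad\text{as }r_0\to\infty .
\end{equation}
With probability tending to one, (P1) holds at the origin with $\ell=r_0$, and (P2) holds at every site of $B_{2r_0}$ with $\ell=3r_0$. The greedy path from the origin then finds a site $z\in\cC_\kappa\cap B_{2r_0}$. Choose $t'\in\{t+2r_0^2,t+2r_0^2+1\}$ with $(z,t')\in\Theta^p$. By (P2), from every point of $\Theta^p(K_{r_0}(0,t))$ the space-time walk reaches $(z,t')$ inside $K_{M_0r_0}(0,t)$ with probability at least $\theta$. Optional stopping gives \eqref{eq:seed}.

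\subsection{The Coupling}
Let $c_1$ be the constant of Corollary~\ref{cor:low} for $b=1$, $b'=\frac32$, $t_0=1$ and $t_1=2$. Let $\mathcal Z=2r_k\Z^d$. The balls $B_{r_k}(z)$, $z\in\mathcal Z$, are disjoint. For $\varrho\ge r_k$ we have $|\mathcal Z\cap B_\varrho|\ge c_2(\varrho/r_k)^d$, with $c_2=c_2(d)$. Put $c_0=\min(1,c_1c_2/2)$. Fix $M_0=2^I\ge3C_*+2$ with $c_0I\ge2$. Since $d\ge2$, we can then fix $N\ge M_0$ with
\[
2N(2M_0+1)^d\le\tfrac12c_2N^d .
\]

\begin{lemma}\label{lem:step}
The pair $(0,r_{k+1})$ is mixing if the following two conditions hold.
\begin{enumerate}
\item[\textup{(a)}] For each $\varrho=2^jr_{k+1}$ with $0\le j<I$, the estimate of Corollary~\ref{cor:low} holds with $r=\varrho$ and $\eta=2^{-j}/N$.
\item[\textup{(b)}] There do not exist $2N$ points $z\in\mathcal Z\cap B_{M_0r_{k+1}}$, at mutual distance at least $2M_0r_k$, for which $(z,r_k)$ is not mixing.
\end{enumerate}
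\end{lemma}

\begin{proof}
Fix $\varrho$ as in (a). By (b), at most $2N(2M_0+1)^d$ points of $\mathcal Z\cap B_\varrho$ fail to be mixing at scale $r_k$. So at least half of these points are mixing.

Start two walks in $\Theta^p(K_\varrho(0,t))$, and stop them at time $t+2\varrho^2$ or on leaving $B_{3\varrho/2}$. By (a), each ends at time $t+2\varrho^2$ in a given ball $B_{r_k}(z)$, $z\in\mathcal Z\cap B_\varrho$, with probability at least $c_1(r_k/\varrho)^d$. We can therefore couple them so that, with probability at least $c_0$, they end at that time in the same ball, with $(z,r_k)$ mixing. As $K_{M_0r_k}(z,t+2\varrho^2)\subset K_{2\varrho}(0,t)$, optional stopping yields
\[
\osc_{\Theta^p(K_\varrho(0,t))}u\le(1-c_0\theta)\osc_{\Theta^p(K_{2\varrho}(0,t))}u .
\]
Combine these $I$ inequalities, and use $(1-c_0\theta)^I\le e^{-2\theta}\le1-\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:osc}}
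Let $\pi_k$ be the probability that $(0,r_k)$ is not mixing. The events at the $2N$ points in (b) are independent, so Lemma~\ref{lem:step} gives
\[
\pi_{k+1}\le C_3e^{-c_3r_{k+1}}+\big((2M_0N)^d\pi_k\big)^{2N},
\]
where $c_3,C_3$ do not depend on $r_0$ or $\theta$. Choose $A\ge2$ with $(2M_0N)^d\le e^{A/4}$. By \eqref{eq:seed}, we can choose $r_0$ so that $\pi_0\le e^{-A}$ and $C_3e^{-c_3r}\le\frac12e^{-Ar/r_0}$ for all $r\ge r_0$. If $\pi_k\le e^{-AN^k}$, then
\[
\pi_{k+1}\le\tfrac12e^{-AN^{k+1}}+e^{-\frac32AN^{k+1}}\le e^{-AN^{k+1}} .
\]
Thus $\pi_k\le e^{-cr_k}$ for all $k$.

For $r\ge r_0$, pick $k$ with $r\le r_k<Nr$. With probability at least $1-e^{-cr}$, the oscillation over $K_r$ is then at most $1-\theta$ times the oscillation over $K_{M_0Nr}$. Applying this on $\lceil2/\theta\rceil$ successive scales proves the theorem. \qed

\section{Proof of the PHI: Theorems~\ref{thm:main} and~\ref{thm:growth}}\label{sec:phi}

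Throughout, $R$ is large and $p$ is a fixed parity. The events that we use do not depend on $p$.

\subsection{Regular Scales}
Let $r$ be a power of two. Call $(z,r)$ \emph{regular} if \eqref{eq:osc} holds with center $z$ and
\begin{equation}\label{eq:reg}
P^x_\omega\big(X_{r^2}\in B_r(z),\ X_k\in B_{4r}(z)\text{ for all }k\le r^2\big)\ge c_4\qquad\text{for all }x\in B_{2r}(z).
\end{equation}
This depends only on the environment in $B_{Mr}(z)$. By Theorem~\ref{thm:osc} and Corollary~\ref{cor:low}, for a suitable $c_4\in(0,1)$ it fails with probability at most $Ce^{-2c_5r}$.

Let $r_*$ be the power of two in $[R^{1/5},2R^{1/5})$. Let $\rho(z)$ be the smallest power of two $r\ge r_*$ such that $(z,r')$ is regular for all powers of two $r'\in[r,R]$.

\begin{lemma}\label{lem:cover}
Let $\ell\ge R^{3/5}$. With probability at least $1-2e^{-c_5\ell}$, we have $\rho\le2\ell$ on $B_{2R}$, and the union of the balls $\B_{M\rho(z)}(z)$ with $z\in B_{2R}$ and $\rho(z)>r_*$ is covered by balls whose radii sum to at most $4M\ell$.
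\end{lemma}

\begin{proof}
Consider families of pairs $(z_i,r_i)$ with $z_i\in B_{2R}$ and $r_*\le r_i\le R$, for which the balls $\B_{Mr_i}(z_i)$ are disjoint. By independence, the probability that some such family consists of irregular pairs and has $\sum r_i>\ell$ is at most
\[
e^{-c_5\ell}\sum_{\text{families}}\prod_iCe^{-c_5r_i}\le e^{-c_5\ell}\prod_{(z,r)}\big(1+Ce^{-c_5r}\big)\le2e^{-c_5\ell}.
\]
Suppose that there is no such family. If $\rho(z)>r_*$, then $(z,\rho(z)/2)$ is irregular, so $\rho(z)\le2\ell$. Among these pairs, select a maximal family with disjoint balls, in order of decreasing radius. Each ball $\B_{M\rho(z)}(z)$ is then contained in one of the balls $\B_{4Mr_i}(z_i)$.
\end{proof}

\begin{lemma}\label{lem:hit}
Let $1\le b<b'\le2$. There are $\alpha,c,C>0$ such that, with probability at least $1-Ce^{-cR}$,
\[
P^y_\omega\big(X_n\in B_r(z),\ \tau_{b'R}>n\big)\ge c\,(r/R)^\alpha
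\]
for all $y\in B_R$, $z\in B_{bR}$, $n\in[R^2/4,5R^2]$, and all powers of two $r\in[\rho(z),R]$.
\end{lemma}

\begin{proof}
Let $r^*$ be the largest power of two not exceeding $(b'-b)R/8$. For $r\ge r^*$, apply Corollary~\ref{cor:low}. For $r<r^*$, use that corollary to reach $B_{r^*}(z)$ at time $n-\sum r'^2\ge R^2/8$, where $r'$ runs through $r^*/2,r^*/4,\dots,r$. Then apply \eqref{eq:reg} once for each $r'$. Each application costs a factor $c_4$, and the walk stays in $B_{2r^*}(z)\subset B_{b'R}$.
\end{proof}

\begin{lemma}\label{lem:sink}
Let $1\le b<2$ and $R^{3/5}\le\ell\le R^{3/4}$. With probability at least $1-Ce^{-c\ell}$, every non-negative caloric $u$ on $K_{2R}$ satisfies
\[
u(z,t)\le e^{C\ell}\min_{\Theta^p(K_R^-)}u\qquad\text{for all $(z,t)\in\Theta^p$ with $z\in\cC_\kappa\cap B_{bR}$ and $\tfrac32R^2\le t\le T$}.
\]
\end{lemma}

\begin{proof}
Assume the conclusions of Lemmas~\ref{lem:cover} and~\ref{lem:hit}, with $b'=2$, and assume (P2) on $B_{2R}$ with $4\ell$ in place of $\ell$. Let $r$ be the power of two in $[2\ell,4\ell)$, and let $n=\lceil4C_*\ell\rceil$. From $\hat y\in\Theta^p(K_R^-)$, the walk reaches $B_r(z)\times\{t-n\}$ inside $K_{2R}$ with probability at least $R^{-C}$. From there it reaches $(z,t)$ with probability at least $\kappa^n$. Hence $u(\hat y)\ge R^{-C}\kappa^nu(z,t)$.
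\end{proof}

\subsection{A PHI with an Error Term}
For $a\in(\sqrt3,2)$, put $E_a=\{(x,t)\in\Theta^p(K_{aR}):t\ge\frac32R^2\}$.

\begin{proposition}\label{prop:key}
For every $\eps>0$ there are $a\in(\sqrt3,2)$ and $c,C>0$ such that for $R^{3/5}\le\ell\le cR$, with probability at least $1-Ce^{-c\ell}$, every non-negative caloric $u$ on $K_{aR}$ satisfies
\[
\max_{\Theta^p(K_R^+)}u\le(H+\eps)\min_{\Theta^p(K_R^-)}u+e^{-cR^2/\ell^2}\max_{E_a}u .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. $H_a\to H$ as $a\uparrow2$.} Let $a\ge1.9$ and $\vartheta=a-1$. Let $U\ge0$ solve the Brownian equation in $\B_a\times(0,a^2)$, and let $(y,s)\in\B_1\times(0,1)$. The function
\[
(x,t)\mapsto U\big(y+\vartheta(x-y),\,s+\vartheta^2(t-s)\big)
\]
is a solution in $\B_2\times(0,4)$, so it is at most $HU(y,s)$ on $\B_1\times(2,3)$. By the classical Harnack inequality and interior estimates, $|\nabla U|+|\partial_tU|\le CU(y,s)$ on $\B_1\times[\frac32,3]$. Hence $H\le H_a\le H+C(2-a)$.

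Fix $\sqrt3<a_0<a_1<a_2<a<2$ with $H_{a_0}\le H+\eps/2$, and write $m=\min_{\Theta^p(K_R^-)}u$.

\emph{Step 2. A rough bound.} We show that, with probability at least $1-Ce^{-c\ell}$,
\begin{equation}\label{eq:rough}
\max_{E_{a_1}}u\le C_6m+e^{-cR^2/\ell^2}\max_{E_a}u .
\end{equation}
Assume the conclusions of Lemmas~\ref{lem:cover} and~\ref{lem:hit}, with $b=a_2$ and $b'=a$. Let $\eta>0$ be a small constant, and let $s_n$ be the largest number of the form $2^j$, $j\in\Z$, not exceeding $\eta R2^{-n/\alpha}$. Given $\hat x_n=(x_n,t_n)\in E_{a_2}$, put $r_n=\max(\rho(x_n),s_n)$. If $\eta$ and $\ell/R$ are small, then $K_{Mr_n}(\hat x_n)\subset K_{aR}$. Lemma~\ref{lem:hit} and optional stopping give
\[
\min_{\Theta^p(K_{r_n}(\hat x_n))}u\le C(R/r_n)^\alpha m\le\tfrac12C_62^nm ,
\]
where $C_6$ depends on $\eta$.

Suppose that $\hat x_0\in E_{a_1}$ satisfies $u(\hat x_0)>C_6m$. If $\hat x_n\in E_{a_2}$ and $u(\hat x_n)\ge2^nu(\hat x_0)$, then the oscillation of $u$ over $\Theta^p(K_{r_n}(\hat x_n))$ is at least $u(\hat x_n)/2$. Since $(x_n,r_n)$ is regular and $u\ge0$, there is
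\[
\hat x_{n+1}\in\Theta^p(K_{Mr_n}(\hat x_n))\qquad\text{with}\qquad u(\hat x_{n+1})\ge2u(\hat x_n).
\]
The values increase strictly, so there is a first $n$ with $\hat x_n\in E_a\setminus E_{a_2}$. To prove \eqref{eq:rough}, it suffices to show that $n\ge cR^2/\ell^2$.

If $t_n\ge a_2^2R^2$, this follows for small $\eta$ from
\[
(a_2^2-a_1^2)R^2\le M^2\sum_{k<n}r_k^2\le C\eta^2R^2+4M^2n\ell^2 .
\]
Otherwise $\|x_n\|_2\ge a_2R$, and the intervals with center $\|x_k\|_2$ and half-length $Mr_k$, $k<n$, cover $[a_1R,a_2R]$. Those with $r_k=s_k$ have total length at most $C\eta R$. Those with $r_k=\rho(x_k)>r_*$ have a union of length at most $8M\ell$, by Lemma~\ref{lem:cover}. Each of the others has length $2Mr_*$. For small $\eta$ and $\ell/R$, we obtain $n\ge cR^{4/5}\ge cR^2/\ell^2$.

\emph{Step 3. The constant.} We claim that for every $\eps'>0$, with probability at least $1-Ce^{-cR}$,
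\begin{equation}\label{eq:fine}
\max_{\Theta^p(K_R^+)}u\le H_{a_0}m+\eps'\max_{E_{a_1}}u .
\end{equation}
Together with \eqref{eq:rough}, the choice $\eps'=\min(1,\eps/(2C_6))$ then proves the proposition.

Let $\mathsf G(R,j)$ be the event that $\sA(2R,1/j)$ occurs and that \eqref{eq:osc} holds for all centers in $B_{2R}$ and all integers $r\in[R/j,R]$. For fixed $j$, it has probability at least $1-Ce^{-cR}$. We show that \eqref{eq:fine} holds on $\mathsf G(R,j)$ for some $j$ and all large $R$. If not, there are $R_j\to\infty$, $\omega_j\in\mathsf G(R_j,j)$, functions $u_j$ with $\max_{E_{a_1}}u_j=1$, and points $\hat x_j\in\Theta^p(K^+_{R_j})$ and $\hat y_j\in\Theta^p(K^-_{R_j})$ such that
\[
u_j(\hat x_j)>H_{a_0}u_j(\hat y_j)+\eps' .
\]
Rescale space by $R_j$ and time by $R_j^2$. Fix $a'\in(a_0,a_1)$, and let $\mathbb K=\overline\B_{a'}\times[1.6,a'^2]$. Two points of $\Theta^p$ in $\mathbb K$ at parabolic distance at most $\eta$ lie in a cylinder of radius $\lceil2\eta R_j\rceil$ based at the earlier one. Iterating \eqref{eq:osc} shows that, for large $j$, the values of $u_j$ at these points differ by at most $4^{-k}$, provided $M^k\eta$ is smaller than a fixed constant. By the Arzel\`a--Ascoli argument, a subsequence of the $u_j$, restricted to $\Theta^p$, converges uniformly on $\mathbb K$ to a continuous function $F\ge0$. We may also assume that the rescaled points converge to $\hat x$ and $\hat y$.

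Let $\phi(t)\in[0,1]$ be continuous, equal to $0$ for $t\le1.6$ and to $1$ for $t\ge1.8$. Let $V$ be the expected value of $\phi F$ at the point where space-time Brownian motion leaves $\B_{a_0}\times[0,a_0^2)$. This is a non-negative solution, so $V(\hat x)\le H_{a_0}V(\hat y)$. The exit point is an a.s.\ continuous functional of the Brownian path. Hence optional stopping and Lemma~\ref{lem:ip} give $u_j(\hat x_j)\to V(\hat x)$ and $\liminf u_j(\hat y_j)\ge V(\hat y)$. This is a contradiction.
\end{proof}

\subsection{Excursions into Holes}

\begin{lemma}\label{lem:green}
There are $c_7,C>0$ such that the following holds in every balanced environment. Let $D$ be contained in a ball of radius $\ell\ge1$, with $|D|\le\ell^2$. Let $Q$ be the transition matrix restricted to $D$, and let $G_\lambda=\sum_{n\ge0}e^{\lambda n}Q^n$. Then, for $\lambda=c_7/\ell^2$,
\[
G_\lambda(x,w)\le e^{C\ell}G_0(x,w)<\infty\qquad\text{for all }x,w\in D .
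\]
\end{lemma}

\begin{proof}
Use \eqref{eq:exit} for the first half of the steps and \eqref{eq:srw} for the second half. This gives $Q^n(x,y)\le Ce^{-cn/\ell^2}(n+1)^{-1/2}$. So, if $c_7$ is small, $G_\lambda(x,y)\le C\ell$ for $0\le\lambda\le c_7/\ell^2$.

Decomposing paths at their first visit to $y$ shows that $G_\lambda(x,y)G_\lambda(y,w)\le G_\lambda(y,y)G_\lambda(x,w)$. Therefore
\[
\partial_\lambda G_\lambda(x,w)\le\sum_n(n+1)e^{\lambda n}Q^n(x,w)=\sum_{y\in D}G_\lambda(x,y)G_\lambda(y,w)\le C\ell^3G_\lambda(x,w).
\]
Integrate over $[0,c_7/\ell^2]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $a$ from Proposition~\ref{prop:key}, applied with $\eps/2$, and put $b=(a+2)/2$. Let $\ell=\delta R^{2/3}$, where $\delta>0$ is chosen at the end; the constants in the exponents below do not depend on it. With probability at least $1-CR^de^{-c\ell}$, the conclusions of Proposition~\ref{prop:key} and Lemma~\ref{lem:sink} hold, and (P1) holds at every site of $B_{2R}$. Assume this. Write $m=\min_{\Theta^p(K_R^-)}u$, and fix $\hat x\in\Theta^p(K_R^+)$.

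Let $\sigma$ be the first time at which $\hat X$ lies in $(\cC_\kappa\times\Z)\setminus K_{aR}$ or has time coordinate $T$. By (P1), a walk started in $\overline K_{aR}$ stays in $B_{aR+\ell+2}\subset B_{bR}$ until time $\sigma$. Define
\[
v(\hat z)=E^{\hat z}_\omega\big[u(\hat X_\sigma);\,X_\sigma\in\cC_\kappa\big].
\]
Then $v$ is caloric on $K_{aR}$ and $0\le v\le u$. By Lemma~\ref{lem:sink}, $v\le e^{C\ell}m$ on $E_a$. So Proposition~\ref{prop:key} gives
\begin{equation}\label{eq:v}
v(\hat x)\le\big(H+\eps/2+e^{C\ell-cR^2/\ell^2}\big)m .
\end{equation}

It remains to estimate $u(\hat x)-v(\hat x)=E^{\hat x}_\omega[u(\hat X_\sigma);X_\sigma\notin\cC_\kappa]$. On the event $\{X_\sigma\notin\cC_\kappa\}$, the walk runs until time $T$, and all its visits to $\cC_\kappa$ take place inside $K_{aR}$. The trajectories with no such visit contribute $u^\circ(\hat x)$. We decompose the others according to their last visit.

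Let $f(w)=u(w,T)$ if $w\in B_{2R}$ and $(w,T)\in\Theta^p$, and let $f(w)=0$ otherwise. For $z\in\cC_\kappa\cap B_{aR}$ and $k\ge1$, put
\[
\psi_k(z)=E^z_\omega\big[f(X_k);\ X_1,\dots,X_k\notin\cC_\kappa\big].
\]
The last visit occurs before time $a^2R^2$. With $k_0=\lfloor(4-a^2)R^2\rfloor$, we therefore have
\begin{equation}\label{eq:last}
u(\hat x)-v(\hat x)-u^\circ(\hat x)\le T\max_z\sum_{k>k_0}\psi_k(z).
\end{equation}
Apply Lemma~\ref{lem:green} to $D(z')$ for each neighbor $z'\notin\cC_\kappa$ of $z$. This gives
\[
\sum_{k\ge1}e^{\lambda(k-1)}\psi_k(z)\le e^{C\ell}\sum_{k\ge1}\psi_k(z)<\infty,\qquad\lambda=c_7/\ell^2 .
\]
Hence $\sum_{k>k_0}\psi_k(z)\le\beta\sum_{k\ge1}\psi_k(z)$, with $\beta=e^{C\ell-\lambda k_0}$. If $\delta$ is small, then $\beta\le\frac12$, and so
\[
\sum_{k>k_0}\psi_k(z)\le2\beta\sum_{k\le k_0}\psi_k(z).
\]
For $k\le k_0$, either $(z,T-k)\notin\Theta^p$ and $\psi_k(z)=0$, or $\psi_k(z)\le u(z,T-k)\le e^{C\ell}m$ by Lemma~\ref{lem:sink}. Combining this with \eqref{eq:v} and \eqref{eq:last}, we get
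\[
u(\hat x)-u^\circ(\hat x)\le\big(H+\eps/2+CT^2e^{C\ell-cR^2/\ell^2}\big)m .
\]
The exponent equals $(C\delta-c\delta^{-2})R^{2/3}$. Choosing $\delta$ small and then $R$ large proves \eqref{eq:main}. \qed

\subsection{Proof of Theorem~\ref{thm:growth}}
Put $\ell=\delta R/\sqrt g$. Choose $\delta>0$ so small that $\ell\le cR$ as required in Proposition~\ref{prop:key}, and that the terms $Ce^{-cR^2/\ell^2}=Ce^{-cg/\delta^2}$ below are at most $\eps e^{-g}$ for all $g\ge1$.

If $\ell\ge R^{3/5}$, the claim follows from Proposition~\ref{prop:key}. Suppose that $\ell<R^{3/5}$, and take $\kappa=\kappa_0$. With probability at least $1-CR^de^{-c\ell}$, both \eqref{eq:main} and (P1) on $B_R$ hold. By \eqref{eq:exit}, we then have
\[
u^\circ\le Ce^{-cR^2/\ell^2}\max_{\Theta^p(\overline K_{2R})}u\qquad\text{on }\Theta^p(K_R^+).
\]
If the constant in the upper bound on $g$ is small, then $\ell$ is at least a large multiple of $\log R$. The factor $CR^d$ can then be absorbed into the exponential. \qed

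\subsection{Proof of Corollary~\ref{cor:exact}}
Choose $\kappa$ with $\cC_\kappa=\cC$. If $1\le u\le e^g$, then $u^\circ\le e^gq_R$ on $\Theta^p(K_R^+)$, so the upper bound follows from \eqref{eq:main}. For the lower bound, take $u(x,t)=1+(e^g-1)P^x_\omega(X_{T-t}\notin\cC)$. This function is caloric and equals $1$ on $\cC$. By (P1), $\cC$ meets $B_R$ with probability at least $1-Ce^{-cR}$. \qed

\section{Proof of the PHI in Elliptic Environments: Theorem~\ref{thm:ell}}\label{sec:ell}

Put $\gamma=d/(8d-4)$, so that $2\gamma(4d-2)=d$. Let $\kappa=\kappa_0$ and $\ell=\lceil A\log R\rceil$, with $A$ large. By the Borel--Cantelli lemma, a.s.\ for all large $R\in\mathbb N$ the following hold: inequality \eqref{eq:main} with $\eps/2$; property (P1) on $B_{2R}$; and the conclusion of Lemma~\ref{lem:sink} with $b=\frac74$ and with $R^{2/3}$ in place of $\ell$. It suffices to prove that $u^\circ\le\eps m/2$ on $\Theta^p(K_R^+)$, where $m=\min_{\Theta^p(K_R^-)}u$.

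Call $x$ \emph{heavy} if $Y(x)>R^2/\log^4R$. Almost surely, for all large $R$:
\begin{enumerate}
\item[(E1)] no ball $B_{3\ell}(w)$ with $w\in B_{2R}$ contains $4d-1$ heavy sites;
\item[(E2)] no pair of adjacent sites in $B_{2R}$ has $Y>R^2/10$ at all of its $4d-2$ neighbors.
\end{enumerate}
Indeed, by Markov's inequality, (E1) fails for some $R\in[2^j,2^{j+1}]$ with probability at most $Cj^C2^{jd}4^{-j\gamma(4d-1)}=Cj^C4^{-j\gamma}$. For (E2), the corresponding bound is
\[
C\big(4^{j\gamma}P(Y(0)>4^j/10)\big)^{4d-2}.
\]
Both are summable, the second because $E[Y(0)^\gamma]<\infty$.

Call $w$ \emph{accessible} if, for some unit vector $e$, the ray $w+e,\dots,w+\ell e$ contains no heavy site. By ellipticity, the straight line from $w+\ell e$ to $w$ is a path, and by (P1) it meets $\cC_\kappa$. Lemma~\ref{lem:sink} therefore gives
\begin{equation}\label{eq:acc}
u(w,t)\le Nm,\qquad N=\exp(CR^2/\log^3R),
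\end{equation}
for all accessible $w\in B_{3R/2}$ and all $t\in[2R^2,T]$ with $(w,t)\in\Theta^p$.

Suppose that two adjacent sites of $B_{4R/3}$, say $w$ and $w+e_1$, are both inaccessible. The $4d-2$ rays that lead away from this pair are disjoint, and each contains a heavy site. By (E1), there is no further heavy site in $B_{3\ell}(w)$. Every neighbor of the pair has a ray that misses these $4d-2$ rays. For $w-e_1$ and $w+2e_1$, take the direction $e_2$. For the other neighbors of $w$, take $-e_1$, and for those of $w+e_1$, take $e_1$. So all neighbors of the pair are accessible. By (E2) and \eqref{eq:acc}, one site $w^*$ of the pair satisfies $u(w^*,t)\le e^{R^2/10}Nm$ for $t\in\{T-1,T\}$ with $(w^*,t)\in\Theta^p$.

Let $T_1=T-\lceil R^2/2\rceil$, and let $(w,T_1)\in\Theta^p$ with $w\in B_{R+\ell}$. Run the walk from $(w,T_1)$ until it reaches an accessible site, or until it is at the site $w^*$ of an inaccessible pair at time $T-1$ or $T$. In the second case it has stayed in that pair for at least $R^2/2-1$ steps, and each step has probability at most $\frac12$. Hence
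\[
u(w,T_1)\le\big(1+2^{1-R^2/2}e^{R^2/10}\big)Nm\le2Nm .
\]
By (P1) and \eqref{eq:exit}, a walk started in $K_R^+$ avoids $\cC_\kappa$ until time $T_1$ with probability at most $Ce^{-cR^2/\ell^2}$, and on that event it stays in $B_{R+\ell}$. Thus $u^\circ\le CNe^{-cR^2/\log^2R}m\le\eps m/2$ for large $R$. \qed

\section{Proof of Optimality: Theorem~\ref{thm:opt}}\label{sec:opt}

For a set $I$, the function $u_I(x,t)=P^x_\omega(X_{T-t}\in I)$ is caloric on $K_{2R}$. We say that $x$ has \emph{direction $i$} if $\omega(x,\pm e_i)=\frac12$. Suppose that $\ell\ge2$ and that $I$ contains the sites $x+je_1$, $|j|<\ell$, all with direction $1$. The eigenfunction $j\mapsto\cos(\pi j/2\ell)$ of the killed simple random walk shows that
\begin{equation}\label{eq:stay}
u_I(x,t)\ge\cos(\pi/2\ell)^{T-t}\ge e^{-9R^2/\ell^2}\qquad\text{for }2R^2<t<3R^2 .
\end{equation}

\subsection{Proof of (i)}
Let $\ell=\lceil5R/\sqrt g\rceil$ and $I=\{je_1:|j|<\ell\}$. With probability at least $e^{-C\ell}$, the sites of $I$ and their neighbors off the first axis have direction $1$, and $\omega(\pm\ell e_1,e_1)=0$. Then $I$ cannot be entered. So $u=1+(e^g-1)u_I$ equals $1$ outside $I$, and $m(u)=1$. By \eqref{eq:stay}, $u(0,t)\ge e^{g-9g/25}\ge e^{g/2}$ for $2R^2<t<3R^2$.

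If $g=CR^2/\log^2R$ with $C$ large, this configuration has probability at least $R^{-1/2}$. The ball $B_R$ contains at least $R$ disjoint translates of it. The probability that none occurs is at most $e^{-\sqrt R}$, which is summable. \qed

\subsection{Proof of (ii)}
Let $\ell=\lceil5R^{2/3}\rceil$ and $n=\lceil R^{5/6}\rceil$. With probability at least $\frac12$, the greedy path from $-ne_1$ reaches the hyperplane $\{x_1=0\}$ within $2dn$ steps. This event and the first hitting point $w$ depend only on the sites with $x_1<0$.

Write $(j,k)$ for $w+je_1+ke_2$, and let $S=\{(j,k):0\le j<3\ell,\ k\in\{0,1\}\}$. With conditional probability at least $e^{-C\ell}$, the directions are as follows.
\begin{enumerate}
\item[--] The sites $(j,k)\in S$ with $j<\ell$ and $j+k$ odd have direction $2$. All other sites of $S$ have direction $1$.
\item[--] The sites $(3\ell,0)$ and $(3\ell,1)$ have direction $2$.
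\item[--] All other neighbors of $S$ with $x_1\ge0$ have direction $1$.
\end{enumerate}
By (P1) at $-ne_1$, the greedy path meets $\cC$ by the time it reaches $w$, except on an event of probability $Ce^{-cn}$. This is much smaller than $e^{-C\ell}$. So, with probability at least $e^{-C\ell}$, we have the configuration above and $w\in\cC$.

The path $(0,0),(1,0),(1,1),(2,1),(2,0),\dots$ leads to a row $I=\{(j,k):\ell\le j<3\ell\}$ with $k\in\{0,1\}$. Hence $I\subset\cC$, and \eqref{eq:stay} applies at a central site of $I$.

On the other hand, $S$ can be entered only through the column $j=0$. A walk that crosses the first $\ell$ columns inside $S$ first arrives in each column $1\le j<\ell$ at a site with direction $2$. There it leaves $S$ with probability $\frac12$. Summing over the time of the last entrance into $S$ gives $u_I\le T2^{1-\ell}$ outside $S$. Finally, $e^{-9R^2/\ell^2}>e^{R^{2/3}}T2^{1-\ell}$ for large $R$. \qed

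\subsection{Proof of (iii)}
Fix $\gamma<\gamma'<d/(8d-4)$. At each site choose $i$ uniformly, and independently choose $W$ with $P(W>y)=y^{-\gamma'}$ for $y\ge1$. Put $\omega(x,\pm e_i)=e^{-W}/(2d)$, and divide the remaining mass equally among the other unit vectors. Then $Y=W+\log(2d)$ has a moment of order $\gamma$.

Call $I=\{x,x+e_1\}$ a \emph{trap} if both its sites have $i=2$, and each of its $4d-2$ neighbors has $W>AR^2$, with $i$ the direction towards $I$. This has probability at least $cR^{-2\gamma'(4d-2)}=cR^{-d+\delta}$, where $\delta>0$. There are $cR^d$ disjoint locations in $B_R$, so a.s.\ $B_R$ contains a trap for all large $R\in\mathbb N$. We have $u_I\ge(2d)^{-T}$ on $I$, and $u_I\le Te^{-AR^2}$ outside $I$. Taking $A$ large completes the proof. \qed

\end{document}
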